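# Convergence of the Cluster Algorithm Renormalization Group Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Monte Carlo renormalization group, and its cluster version due to Palma and Zambrano, estimate critical exponents from a truncated matrix of covariances. We prove for the critical 2D Ising model that the systematic error of this procedure vanishes with a fixed finite number of interactions. For the iterated 2×2 majority rule, the product of the matrices along the flow gives $\eta=1/4$ and $\nu=1$ with error $O(1/\ln L)$, and any plateau of the matrices has the exact leading eigenvalue. The statement for $\nu$ requires one pair interaction of sufficiently large fixed range. For a direct blocking rule, a single step gives the exact eigenvalues in the limit. We also prove the collapse of the magnetization PDF under blocking. No renormalized Hamiltonian or fixed point is assumed.

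## 1. The Method

Let $\sigma$ be the nearest-neighbor Ising model on the $L\times L$ torus at $\beta_c=\frac12\ln(1+\sqrt2)$. At level $n$, a blocking rule assigns a spin $\sigma^{(n)}_x=\pm1$ to each block of side $b^n$. The blocked lattice has side $\ell_n=L/b^n$ and magnetization $M^{(n)}$. The original magnetization is $M$.

Fix a finite list of even interactions $S_\alpha$. Each is the sum over all translates of a product of an even number of spins, possibly with its rotated copies. No product occurs in two of them. Write $S^{(n)}_\alpha=S_\alpha(\sigma^{(n)})$, and $\langle\,\cdot\,;\cdot\,\rangle_L$ for covariance on the torus. Swendsen's equations [2] for the linearized RG transformation give

$$T_n=A_n^{-1}B_n,\qquad (A_n)_{\alpha\gamma}=\langle S^{(n)}_\alpha;S^{(n)}_\gamma\rangle_L,\qquad (B_n)_{\alpha\gamma}=\langle S^{(n)}_\alpha;S^{(n-1)}_\gamma\rangle_L. \tag{1}$$

As in [1], the only odd interaction is the magnetic field, so the odd eigenvalue is

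$$\lambda_n=\langle M^{(n)}M^{(n-1)}\rangle_L\big/\langle (M^{(n)})^2\rangle_L. \tag{2}$$

The exponents $\nu=1$ and $\eta=1/4$ correspond to the eigenvalues $b$ and $b^{15/8}$.

The cluster algorithm RG (CARG) method of Palma and Zambrano [1] evaluates these averages with Wolff's algorithm [3]. For $L=64$ and $L=108$ it reproduces the exact values closely. Its justification rests on three unproved assumptions, listed in [4]: analyticity of the transformation, convergence in the number of interactions, and convergence to a fixed point. We analyze (1) and (2) directly and need none of them.

## 2. Convergence of the CARG Method

### 2.1 Iterated Blocking

Take $b=2$ and $\sigma^{(0)}=\sigma$. If the four children of a block have sum $\Sigma$, the block receives the spin $\operatorname{sign}(\theta_\Sigma-U)$. The variables $U$ are independent and uniform on $[-1,1]$. We assume $\theta_{-\Sigma}=-\theta_\Sigma$, $0\le\theta_2\le\theta_4\le1$, and

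$$\kappa:=\theta_2+\theta_4/2>2^{1/8}. \tag{3}$$

This includes the majority rule with random tie breaking, $\theta_2=\theta_4=1$. It also includes the tunable rule $\theta_\Sigma=\tanh w\Sigma$ of [4,5] for $w\ge0.38$.

Call $T^*$ a *plateau value* if $\max_{n-k<j\le n}\|T_j-T^*\|\to0$ along some sequence of $(L,n,k)$ with $k,\ell_n\to\infty$. Define plateau values of $\lambda_j$ in the same way.

**Theorem 1.** *Assume (3). There are $\delta>0$ and $D_0$ with the following property. Let the list contain $S_1=\sum_x\sigma_x\sigma_{x+(D,0)}$ for some $D\ge D_0$. Then there are $C,\ell_*$ such that, whenever $1\le k\le n$ and $\ell_n\ge\ell_*$:*

*(a)* $\ \big|\ln(\lambda_n\cdots\lambda_{n-k+1})-\frac{15}{8}k\ln b\big|\le C$.

*(b)* $\ \big|\ln\|T_n\cdots T_{n-k+1}\|-k\ln b\big|\le C+C\ln(1+k/\ln\ell_n)$.

*(c)* $\ \big\|\,M^{(n)}/\|M^{(n)}\|_2-M/\|M\|_2\,\big\|_2\le C\ell_n^{-\delta}$, *where $\|X\|_2^2=\langle X^2\rangle_L$.*

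*(d) Every plateau value of $\lambda_j$ equals $b^{15/8}$. Every plateau value $T^*$ has $b$ as a simple eigenvalue, and its other eigenvalues have strictly smaller modulus.*

For example, take $L=4^n$ and $k=n$. Then

$$\hat\eta:=4-\frac{2\ln(\lambda_n\cdots\lambda_1)}{n\ln2}=\frac14+O\Big(\frac1{\ln L}\Big),\qquad \hat\nu:=\frac{n\ln 2}{\ln\|T_n\cdots T_1\|}=1+O\Big(\frac1{\ln L}\Big).$$

### 2.2 Direct Blocking

Now let $b\ge2$ be any integer. Let $\Phi^{(n)}_x$ be the sum of the original spins in block $x$, divided by its standard deviation in the infinite lattice. Given $\sigma$, draw all block spins independently, with means $\tanh(w\Phi_x^{(n)})$.

**Theorem 2.** *For every $w>0$, statement (c) holds, and $\lambda_n\to b^{15/8}$ as $n,\ell_n\to\infty$.*

*Let $S_1$ be the nearest-neighbor interaction, and let $w$ avoid a discrete subset of $(0,\infty)$ that contains no sufficiently small $w$. Then $T_n$ has an eigenvalue tending to $b$ as $n,\ell_n\to\infty$. Statements (b) and (d) hold at all sufficiently high levels.*

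This covers the three even interactions of [1]. If $S_1$ is used alone, then $T_n\to b$.

### 2.3 Comparison with Other Results

The accuracy reported in [1,2], and for the optimized rules in [4,5], is numerical. Truncation errors were estimated perturbatively in [6]. Renormalized Hamiltonians can fail to exist [7]. Arz [8] recently proved convergence of a family of 2×2 flows away from criticality, and left the critical flow of those rules open. We know of no earlier proof that (1) and (2) return the correct exponents of this model.

Our proof shows that the divergent part of the covariance matrices has rank one, uniformly in the level. For a *fixed* local function, the expansion in spin and energy fields was proved by Gheissari, Hongler and Park [9]. Chen and Kaul [10] analyze covariance matrices assuming such an expansion. Here we need it for arbitrary functions of arbitrarily many spins.

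## 3. Scaling Amplitudes

### 3.1 Cluster Estimates

Let $\Lambda_r=[-r,r]^2\cap\mathbb Z^2$ with $r\ge1$, let $|z|$ be the maximum norm, and let $F_z$ be the translate of $F$ by $z$. We write $\langle\cdot\rangle$ for the infinite lattice and $\langle\cdot\rangle^\tau_R$ for $\Lambda_R$ with spins $\tau$ on $\partial\Lambda_R$. The Fortuin–Kasteleyn (FK) bond measure is $\phi$; spins are obtained by giving its clusters independent signs. "Even" and "odd" refer to $\sigma\to-\sigma$. Put $\epsilon=\sum_{y\sim0}\sigma_0\sigma_y$. Positive constants $c,C$ never depend on $r$, $n$ or $L$.

Besides the FKG and Griffiths inequalities, we use three groups of known results.

**(K1)** [11] Crossings and circuits of fixed shape, open or dual, have FK probability at least $c$ under any boundary condition. For fixed $\rho>1$, events inside $\Lambda_r$ and outside $\Lambda_{\rho r}$ are independent up to constant factors. The probability of $\Lambda_r\leftrightarrow\partial\Lambda_R$ is $\asymp(r/R)^{1/8}$, with $\partial\Lambda_R$ wired or with any condition on $\partial\Lambda_{2R}$.

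**(K2)** For events $A$ inside $\Lambda_r$ and $B$ outside $\Lambda_R$, with $R\ge2r$,
$$|\phi(A\cap B)-\phi(A)\phi(B)|\le C(r/R)\,\phi(A)\phi(B).$$
Two distinct clusters of the intervening annulus cross it with probability at most $C(r/R)^{1+c}$. This is [12, Theorem 1.6], with the mixing rate $\asymp1/R$ from [13].

**(K3)** [14–16] In Euclidean distance, $\langle\sigma_0\sigma_z\rangle\sim C\|z\|^{-1/4}$ and $\langle\epsilon;\epsilon_z\rangle\sim C'\|z\|^{-2}$. For a fixed integer $K\ge2$, as $z\to\infty$,
$$\langle\sigma_0\sigma_z\sigma_{Kz}\sigma_{(K+1)z}\rangle/\langle\sigma_0\sigma_z\rangle^2\to(1-K^{-2})^{-1/4}.$$
In the infinite lattice, any finite family of the $\Phi^{(n)}_x$ converges in law, with all moments, as $n\to\infty$.

We also need the spin version of mixing.

**Lemma 1.** *For $R\ge\rho r$, the laws of the spins in $\Lambda_r$ under any two conditions on $\partial\Lambda_R$ agree up to a factor $C(\rho)$.*

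*Proof.* Let $Z(\tau,\zeta)$ be the partition function of the annulus with outer spins $\tau$ and inner spins $\zeta$. Summing out spins preserves the FKG lattice condition. Hence
$$1\le\frac{Z(\tau,\zeta)Z(-,-)}{Z(\tau,-)Z(-,\zeta)}\le\frac{Z(+,+)^2}{Z(+,-)^2}.$$
The ratio $Z(+,-)/Z(+,+)$ is the wired probability of no crossing, which is at least $c$. So $Z(\tau,\zeta)$ factorizes up to constants. ∎

The lemma has two consequences for $F$ supported in $\Lambda_r$. First, averaging $F$ over the interior of $\Lambda_{2r}$ gives a function bounded by $C\langle|F|\rangle$ with the same distant correlations. Second, for $R\ge r$,

$$\sup_\tau|\langle F\rangle^\tau_{2R}|\le C\langle FH\rangle, \tag{4}$$

where $H$ is the sign of the conditional mean of $F$ given the spins on $\partial\Lambda_R$.

### 3.2 Odd Observables

**Proposition 2.** *There are $\delta\in(0,1/2)$ and a translation-invariant linear functional $\mu$ such that, for odd $F$ on $\Lambda_r$ with $|F|\le1$ and for $R\ge r$,*
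$$|\mu(F)|\le Cr^{1/8},\qquad \sup_\tau|\langle F-\mu(F)\sigma_0\rangle^\tau_R|\le C(r/R)^{1/8+\delta}.$$

*Proof.* We use Kesten's circuit argument [17]. A *marked condition* $\xi$ partitions $\partial\Lambda_s$ into classes of equal spins and fixes one class $\xi_+$ to be $+$. If $\xi_+$ is empty, all odd means vanish. Let $I_s$ be the smallest interval containing the ratios $\langle F\rangle_s^\xi/\langle\sigma_0\rangle_s^\xi$ with $\xi_+$ nonempty. The bonds outside a smaller box induce a marked condition on it, so $I_s$ decreases with $s$.

We have $|\langle F\rangle^\xi_{4r}|\le\phi^\xi(\xi_+\leftrightarrow\Lambda_r)$. Add a circuit in $\Lambda_{2r}\setminus\Lambda_r$ and a path from $0$ to $\partial\Lambda_{2r}$. By FKG, this probability is at most $Cr^{1/8}\langle\sigma_0\rangle_{4r}^\xi$. Thus $I_{4r}\subset[-Cr^{1/8},Cr^{1/8}]$.

Let $\mathcal E$ be the event that $\Lambda_{2s}\setminus\Lambda_s$ contains an open circuit and $\partial\Lambda_s\leftrightarrow\partial\Lambda_{4s}$. On $\mathcal E$, the bonds of this annulus define a condition $\zeta$ on $\Lambda_s$, in which we mark the unique class reaching $\partial\Lambda_{2s}$. Put
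$$\mathcal L(G)=\phi\big[1_{\mathcal E}\langle G\rangle^\zeta_s\big].$$
By (K1), $\mathcal L(\sigma_0)\ge cs^{-1/8}$.

Let $G$ be odd, with nonnegative mean under all marked conditions on $\Lambda_s$, and let $\xi$ be a condition on $\Lambda_{8s}$. Suppose that $\mathcal E$ holds, that $\Lambda_{4s}\setminus\Lambda_{3s}$ contains an open circuit, and that $\xi_+\leftrightarrow\Lambda_{3s}$. Then the induced condition on $\Lambda_s$ is exactly $\zeta$. Conditioning on the bonds in $\Lambda_{2s}$ and using FKG and (K1) gives
$$\langle G\rangle^\xi_{8s}\ge c\,\phi^\xi(\xi_+\leftrightarrow\Lambda_{3s})\,\mathcal L(G)\ge c'\langle\sigma_0\rangle^\xi_{8s}\,\mathcal L(G)/\mathcal L(\sigma_0).$$
Apply this to $F-(\min I_s)\sigma_0$ and to $(\max I_s)\sigma_0-F$. Adding the two bounds gives $|I_{8s}|\le(1-c')|I_s|$.

Let $\mu(F)$ be the common point of the intervals, and now set $G=F-\mu(F)\sigma_0$. We have shown that $|\langle G\rangle_s^\xi|\le C(r/s)^{1/8+c}$ for marked conditions. For arbitrary boundary spins, (K1) gives $|\langle G\rangle_s^\tau|\le C(r/s)^{1/8}$.

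By (4), it remains to bound $\langle GH\rangle$. Take $s\asymp\sqrt{rR}$, and condition on the bonds outside $\Lambda_s$ and the spins on $\partial\Lambda_R$. Count the clusters of these bonds that join $\partial\Lambda_s$ to $\partial\Lambda_R$.

- If there is none, the mean of $G$ is zero.
- If there is one, the condition is marked, up to a global sign. This has probability at most $C(s/R)^{1/8}$.
- If there are several, there is a crossing but no circuit. By FKG this has probability at most $C(s/R)^{1/8+c}$.

The total is $O((r/R)^{1/8+\delta})$. Finally, this estimate implies $\mu(F)=\lim_{z\to\infty}\langle F\sigma_z\rangle/\langle\sigma_0\sigma_z\rangle$, so $\mu$ is translation invariant by (K3). ∎

Let $f$ be odd, increasing and supported in a block of side $r$. Let $\Delta$ contain the $r$-neighborhood of the block, and let $\langle\cdot\rangle_\Delta^+$ have $+$ boundary spins. Then

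$$0\le\langle f\rangle^+_\Delta\le Cr^{-1/8}\mu(f). \tag{5}$$

Indeed, under $\langle\cdot\rangle^+_R$ the mean of $f$ given all bonds is nonnegative. With probability at least $c(r/R)^{1/8}$, the neighborhood contains an open circuit around the block that is connected to $\partial\Lambda_R$. Given the outermost circuit, the mean of $f$ is at least $\langle f\rangle_\Delta^+$. Divide by $\langle\sigma_0\rangle_R^+$ and let $R\to\infty$.

Opening all bonds of the block shows in the same way that $\mu(f)>0$ whenever $f(+,\dots,+)>0$.

### 3.3 Even Observables

**Lemma 3.** *For even $F$ on $\Lambda_r$ with $|F|\le1$, we have $\sup_\tau|\langle F\rangle_R^\tau-\langle F\rangle|\le Cr/R$.*

*Proof.* By (4), it suffices to bound $\langle F;H\rangle$ for even $H$ on $\partial\Lambda_R$ with $|H|\le1$. We may take $R/r$ to be a power of two. Let $\bar F,\bar H$ be the means given the bonds. If at most one cluster meets both supports, evenness makes the conditional mean of $FH$ equal to $\bar F\bar H$. So (K2) gives
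$$\langle F;H\rangle=\mathrm{Cov}_\phi(\bar F,\bar H)+O((r/R)^{1+c}).$$

For $s=r,2r,\dots,R$, define $F^s$ like $\bar F$ but using only bonds inside $\Lambda_s$. Define $H^s$ using only bonds outside $\Lambda_s$. Set $F^{r/2}=H^{2R}=0$. Omitted bonds matter only if two distinct clusters reach them, so
$$\phi|F^s-F^{s/2}|\le C(r/s)^{1+c},\qquad\phi|H^t-H^{2t}|\le C(t/R)^{1+c}.$$
For $t\ge2s$, (K2) bounds the covariance of these increments by $C(r/R)(r/s)^c(t/R)^c$. These terms sum to $O(r/R)$.

The remainder $\bar H-H^{2s}$ vanishes unless two clusters cross from $\Lambda_{2s}$ to $\partial\Lambda_R$. Its covariance with $F^s-F^{s/2}$ is therefore $O((r/R)^{1+c})$, and there are $O(\ln(R/r))$ such terms. The remainder $\bar F-F^{R/2}$ also contributes $O((r/R)^{1+c})$. ∎

The next result is the main estimate.

**Proposition 4.** *There is a linear functional $e$, invariant under lattice symmetries, such that for even $F,G$ on $\Lambda_r$ with $|F|,|G|\le1$ and for $|z|\ge9r$,*
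$$|e(F)|\le Cr,\qquad\langle F;G_z\rangle=e(F)e(G)\langle\epsilon;\epsilon_z\rangle+O\big((r/|z|)^{5/2}\big).$$

*Proof.* We move a fermion mode around $F$, using the order–disorder representation of [18]. Such lattice contour integrals also appear in [19]. Here we bound them uniformly in $F$.

*Step 1: free fermions.* Take a cylinder with $N$ rows; we let $N\to\infty$ before any other limit. With Pauli matrices $X_j,Z_j$, the column transfer matrix, scaled to norm one, is
$$V\propto V_X^{1/2}V_ZV_X^{1/2},\qquad V_X=e^{\beta_c\sum X_j},\qquad V_Z=e^{\beta_c\sum Z_jZ_{j+1}}.$$
Define $\psi_j=(\prod_{i<j}X_i)Z_j$ and $\psi'_j=\mathrm i(\prod_{i\le j}X_i)Z_j$, with strings starting at a seam far from the origin. On states with $\prod X_j=-1$, reverse the coupling across the seam. Then [20]
$$V=e^{-\sum_pE(p)d_p^*d_p},\qquad\cosh E(p)=2-\cos p,$$
$$d_p=N^{-1/2}\sum_je^{\mathrm ipj}\big(u(p)\psi_j+u'(p)\psi'_j\big).$$
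Here $p\in(-\pi,\pi)$ runs over the antiperiodic momenta. The coefficients $u,u'$ come from eigenvectors of an analytic Hermitian 2×2 matrix. They can therefore be chosen bounded and Lipschitz on each side of $p=0$. Let $\Omega$ be the vacuum.

Let $\hat F$ be $V^{2r+1}$ with $F$ inserted in its kernel. We have $\|\hat F\|\le1$, because $|F|\le1$ and reversing couplings cannot increase a partition function. For $x\ge4r$, let $v_x(F)$ be the component of $V^{x-r}\hat F\Omega$ orthogonal to $\Omega$. Inner products of these vectors are covariances with functions reflected in the line at $x+\frac12$.

*Step 2: a contour identity.* Split $d_p$ into an inner part, with $|j|\le r+1$, and an outer part. Move the outer part to the right through $\hat F$.

Being even, $F$ is a polynomial in nearest-neighbor products of spins. These insert operators built from $X_j$ and $Z_jZ_{j+1}$ in the box, which commute with the outer fermions. The factors $V_X$ do not mix inner and outer fermions. Each $V_Z$ mixes them only at the two cut bonds, leaving a single-fermion insertion there. On reaching $\Omega$, the outer part equals minus the inner part, since the full mode annihilates $\Omega$.

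Using $d_pV=e^{-E(p)}Vd_p$, we obtain

$$d_pv_x(F)=N^{-1/2}e^{-xE(p)}V^{x-r}J(p),\qquad J(p)=\sum_y\chi_p(y)\,\hat F[y]\,\Omega. \tag{6}$$

Here $y$ runs over $O(r)$ fermions on the four sides of a contour around $\Lambda_r$, and $\hat F[y]$ is $\hat F$ with that fermion inserted. In column $t$ and row $j$, the coefficient $\chi_p(y)$ is $e^{tE(p)+\mathrm ijp}$ times one of finitely many functions that are Lipschitz on each side of zero.

*Step 3: a uniform bound.* We claim that, for large $N$ and all coefficients $\chi$,

$$\Big\|\sum_y\chi(y)\hat F[y]\Omega\Big\|^2\le C\sum_y|\chi(y)|^2. \tag{7}$$

We may treat each side separately. By the anticommutation relations, a linear combination of fermions has operator norm at most $\sqrt2$ times the $\ell^2$ norm of its coefficients. This proves (7) for the two vertical sides.

On a horizontal side, fix the row $j$ and the type of fermion. Consider the inner product of the vectors with insertions in columns $t$ and $t'$, and put $\bar t=2r+1-t'$. The two strings cancel. In doing so they restore the seam and reverse the cut bonds in columns $t,\dots,\bar t$. They leave the bond variables of $F$ unchanged. Up to a fixed sign, the inner product is thus
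$$\Big\langle F\,F^{\rm refl}\,\sigma_{(t,j)}\sigma_{(\bar t,j)}\prod_{\{a,a'\}\ \rm reversed}e^{-2\beta_c\sigma_a\sigma_{a'}}\Big\rangle,$$
where $F^{\rm refl}$ is the reflection of $F$ in the line at $r+\frac12$. This finite matrix of local expectations converges to its infinite-lattice value as $N\to\infty$.

Now evaluate that value with the *row* transfer matrix of a wide strip. The two spins and the reversed bonds become the insertion $\psi_t\psi'_{\bar t}$ in a single row, up to a fixed phase. The function $FF^{\rm refl}$ occupies other rows and gives an operator of norm at most one. Summation against $\chi(t)\overline{\chi(t')}$ gives a product of two linear combinations of fermions. Moving them past $V_X^{1/2}$ changes their norms by bounded factors. The quadratic form is therefore at most $C\sum|\chi|^2$, which proves (7).

*Step 4: only two modes survive.* For $\pm p>0$, (7) gives
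$$\|J(p)-J(0\pm)\|^2\le Cr^3p^2e^{2(r+1)E(p)}.$$
Put $g_\pm(p)=e^{-xE(p)}1_{\pm p>0}$. Let $\mathcal N$ count the particles in modes orthogonal to $g_+$ and $g_-$. By (6), the terms $J(0\pm)$ do not contribute to these modes. Bessel's inequality and $E(p)\asymp|p|$ give
$$\langle v_x(F),\mathcal N v_x(F)\rangle\le\frac CN\sum_pr^3p^2e^{-2(x-r-1)E(p)}\le C(r/x)^3.$$
The vector $v_x(F)$ has even particle number and is orthogonal to $\Omega$. In the kernel of $\mathcal N$, such vectors are multiples of the state with both $g_+$ and $g_-$ occupied. Hence $v_x(F)$ lies within $C(r/x)^{3/2}$ of a line that does not depend on $F$.

*Step 5: identification.* Let $N\to\infty$. Lemma 3 gives $\|v_x(F)\|\le Cr/x$, and (K3) gives $\|v_x(\epsilon)\|\asymp1/x$. Applying Step 4 to both $F$ and $\epsilon$ yields
$$v_x(F)=e_xv_x(\epsilon)+O((r/x)^{3/2}),\qquad|e_x|\le Cr.$$
Since $v_{x'}=V^{x'-x}v_x$, we have $|e_{x'}-e_x|\le Cr^{3/2}x^{-1/2}$ for $x\le x'\le2x$. So $e_x$ has a limit $e(F)$, and
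$$\|v_x(F-e(F)\epsilon)\|\le C(r/x)^{3/2}.$$

Take $z$ in the sector $z_1=|z|$, and $x=\lfloor(z_1-1)/2\rfloor$. Vertical translations are unitary. Cauchy–Schwarz therefore bounds $|\langle F-e(F)\epsilon;G_z\rangle|$ by $C(r/|z|)^{5/2}$, and by $Cr^{3/2}|z|^{-5/2}$ when $G=\epsilon$. In particular,

$$e(F)=\lim_{z\to\infty}\langle F;\epsilon_z\rangle/\langle\epsilon;\epsilon_z\rangle. \tag{8}$$

The same argument applies in the other three sectors. Adjacent sectors share a diagonal, so all four give the same functional. Its invariance follows from (8) and (K3). Replacing first $F$ by $e(F)\epsilon$ and then $G$ by $e(G)\epsilon$ completes the proof. ∎

### 3.4 Finite Size Scaling

**Lemma 5.** *Let $L=\ell r$. Let $F,G$ be even, bounded by a constant, and supported in $\Lambda_{Kr}$ with $K$ fixed. Let $S_F,S_G$ be the sums of their translates by $r\mathbb Z^2$ on the torus. For large $\ell$,*
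$$\ell^{-2}\langle S_F;S_G\rangle_L=\Gamma\,\frac{e(F)e(G)}{r^2}+O(1),\qquad\Gamma=r^2\sum_{0<|z|\le\ell}\langle\epsilon;\epsilon_{rz}\rangle\asymp\ln\ell.$$

*Proof.* Consider $\langle F;G_{rz}\rangle_L$. Bounded $z$ contribute $O(1)$. For the others, subtract $\langle F\rangle$ and $\langle G\rangle$, and average the two functions inside disjoint boxes of radius $r|z|/4$. By Lemma 3, each becomes $O(1/|z|)$. So the terms with $|z|>\ell/8$ contribute $O(1)$ in total.

For $|z|\le\ell/8$, apply Lemma 3 again, to the two averaged functions and to their product. The covariances on the torus and in the plane differ by $O(|z|^{-2}\cdot|z|/\ell)$. These errors sum to $O(1)$, as do those of Proposition 4. ∎

## 4. Analytical Results

Put $r=b^n$, and let $f_n$ be the mean of $\sigma_0^{(n)}$ given $\sigma$. This function is odd and increasing. Let $F_{n,\alpha}$ be the mean, given $\sigma$, of the term of $S_\alpha^{(n)}$ at the origin. Define
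$$m_n=r^{-1/8}\mu(f_n),\qquad a_{n,\alpha}=e(F_{n,\alpha})/r.$$
Propositions 2 and 4 bound $m_n$ and the vector $a_n$. We must show that they stay away from zero.

### 4.1 Amplitudes for Iterated Blocking

We first record a finite energy bound. Divide a block of level $n\ge3$ into its 8×8 descendants three levels down. Call the block *forced* if the inner 6×6 descendants are $+$ and the 21 variables $U$ of the top three levels are negative.

A forced block has spin $+$, whatever the outer descendants are. Indeed, each non-corner grandchild has at least two $+$ children, and each child has three non-corner grandchildren. By FKG, forcing has probability at least $2^{-57}$ in the plane. By Lemma 1, it has probability at least some $p_0>0$ given the block's boundary layer and everything outside the block.

**Lemma 6.** *Under (3), $\inf_nm_n>0$.*

*Proof.* The mean of a block spin given its children is
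$$P(u)=\frac\kappa4\sum_iu_i-\frac{\kappa'}4\sum_{i<j<k}u_iu_ju_k,\qquad\kappa'=\theta_2-\frac{\theta_4}2\in[0,\kappa/3].$$
Let $\tilde f_n$ be the mean of $f_n$ given the boundary layer of its block, and put $h_n=\max|\tilde f_n|$. Then $h_n\le1-2p_0$ for $n\ge3$.

Given their boundary layers, the four children are independent. Hence $\mu(f_{n+1})=\mu\big(P(\tilde f_n^1,\dots,\tilde f_n^4)\big)$. On $[-h_n,h_n]^4$, the function $P(u)-\frac\kappa4(1-h_n^2)\sum u_i$ is odd and increasing. Since $\mu$ is nonnegative on odd increasing functions,

$$m_{n+1}\ge2^{-1/8}\kappa(1-h_n^2)\,m_n. \tag{9}$$

Next we show that, for $3\le k\le n$,

$$h_n\le4(1-p_0^3/2)^{k-3}+C4^km_{n-k}. \tag{10}$$

Call the descendants $k$ levels down that touch the boundary of the block its *frame*. There are fewer than $4\cdot2^k$ of them. Let $Y^\pm$ be the block spin obtained by overwriting the frame with $\pm$. With superscripts on averages denoting the boundary layer,
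$$2h_n\le\langle Y^+-Y^-\rangle^++\big(\langle Y^-\rangle^+-\langle Y^-\rangle^-\big).$$
In a monotone coupling of the two boundary conditions, $Y^-$ changes only if a descendant outside the frame changes. By (5), the second term is at most $C4^km_{n-k}$.

For the first term, switch the frame spins from $-$ to $+$ one at a time. Given the three siblings, a change passes to the parent with probability at most $\theta_2/2\le1/2$. If all three are $+$, this probability is $(\theta_4-\theta_2)/2\le1/4$.

The siblings along the path to the root are disjoint blocks. At the top $k-3$ levels, overwriting the frame does not affect their forcing events. Each switch therefore reaches the root with probability at most $2^{-k}(1-p_0^3/2)^{k-3}$. Summing over the frame proves (10).

By (3), there is $h_*>0$ with $2^{-1/8}\kappa(1-h_*^2)=1$. Fix $k$ so that the first term of (10) is at most $h_*/2$. From (9), $m_{n+1}\ge cm_n$ for $n\ge3$. Thus $m_{n-k}\le c^{-k}m_n$ for $n\ge k+3$.

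Consequently, whenever $m_n$ is below a fixed positive threshold, $h_n\le h_*$ and so $m_{n+1}\ge m_n$. A single step loses at most the factor $c$, and the first $k+4$ terms are positive. The lemma follows. ∎

**Lemma 7.** *We have $e(\sigma_0\sigma_z)\ge0$ for all $z$, and $e(\sigma_0\sigma_z)\ge c|z|^{3/4}$ for large $z$. Under (3), $\inf_na_{n,1}>0$ if $D$ is large enough.*

*Proof.* Nonnegativity follows from (8) and Griffiths' inequality. Averaged inside $\Lambda_{2|z|}$, the function $F=\sigma_0\sigma_z$ is $O(|z|^{-1/4})$. Proposition 4 gives
$$\langle F;F_{Kz}\rangle=e(F)^2\langle\epsilon;\epsilon_{Kz}\rangle+O(|z|^{-1/2}K^{-5/2}).$$
By (K3), the left side is at least $c|z|^{-1/2}K^{-2}$ for large $z$. Fixing $K$ large gives $e(F)^2\ge c|z|^{3/2}$.

Now $F_{n,1}=f_n\cdot(f_n)_{(rD,0)}$. Average each factor inside a box of radius $rD/4$, which does not change $e$. By Proposition 2, the result differs by $O(D^{-1/4-\delta})$ from the same average of $\mu(f_n)^2\sigma_0\sigma_{(rD,0)}$. The difference is supported in $\Lambda_{2rD}$, so its amplitude is $O(rD^{3/4-\delta})$. Therefore
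$$a_{n,1}\ge D^{3/4}\big(cm_n^2-CD^{-\delta}\big),$$
and Lemma 6 concludes the proof. ∎

### 4.2 Amplitudes for Direct Blocking

**Lemma 8.** *For direct blocking, $m_n$ is bounded below and converges, and $a_n$ converges. The nearest-neighbor component of its limit is nonzero for small $w$, and has only isolated zeros in $w>0$.*

*Proof.* In the setting of (5), $\langle\Phi_0\rangle_\Delta^+\ge c$ and $\langle\Phi_0^2\rangle^+_\Delta\le C$. Couple the $+$ and $-$ conditions monotonically. Since $\tanh'$ is bounded below on compact sets, $\langle\tanh w\Phi_0\rangle_\Delta^+\ge c$. Hence $m_n\ge c$.

For fixed large $K$, Proposition 2 and (K3) give
$$\langle f_n\,(f_n)_{(Kr,0)}\rangle=(C+o(1))\,m_n^2K^{-1/4}+O(K^{-1/4-\delta})\qquad(n\to\infty).$$
The left side converges by (K3). So the limiting oscillation of $m_n^2$ is $O(K^{-\delta})$ for every $K$, and $m_n$ converges.

The same argument with Proposition 4 shows that $e(F)e(G)/r^2$ converges whenever $F,G$ are fixed even continuous functions of finitely many $\Phi_x$, of polynomial growth. Unbounded functions are allowed by the first consequence of Lemma 1. For $G=\Phi_0\Phi_{(1,0)}$, Lemma 7 gives $e(G)/r\ge c$ for large $n$. Taking first $F=G$ and then general $F$ shows that every $e(F)/r$ converges.

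Finally, take $F=\tanh(w\Phi_0)\tanh(w\Phi_{(1,0)})$. The functions $e(F)/r$ are analytic and uniformly bounded in $|\arg w|<\pi/4$. By Vitali's theorem, their limit is analytic there. Since $\langle|F-w^2G|\rangle\le Cw^4$, the limit is positive for small $w>0$. Its zeros are therefore isolated. ∎

### 4.3 Computing the Critical Exponents

We now prove the two theorems together. We have $c\le m_n\le C$ and $|a_n|\le C$. Also, $a_{n,1}$ has a fixed sign and $|a_{n,1}|\ge c$. For direct blocking, this last statement holds at sufficiently high levels.

**The odd eigenvalue.** Let $W_x$ be $\sigma^{(n)}_x$ minus $\mu(f_n)$ times the average of the original spins in block $x$. By (K1), $\langle W_x^2\rangle_L\le C$. Apply Proposition 2 in disjoint boxes around two blocks. Using translation invariance of $\mu$, we get
$$|\langle W_xW_y\rangle_L|\le C|x-y|^{-1/4-2\delta}\qquad(x\ne y).$$
Thus $\|\sum_xW_x\|_2\le C\ell_n^{15/8-\delta}$. Since $\|M\|_2\asymp L^{15/8}$ by (K1),

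$$M^{(n)}=m_nb^{-15n/8}(M+R_n),\qquad\|R_n\|_2\le C\ell_n^{-\delta}\|M\|_2. \tag{11}$$

Substitution in (2) gives

$$\lambda_n=b^{15/8}\,\frac{m_{n-1}}{m_n}\,\big(1+O(\ell_n^{-\delta})\big). \tag{12}$$

In a product over levels, the ratios telescope and the errors are summable. This proves (a) and the odd part of (d). With Lemma 8, it also proves $\lambda_n\to b^{15/8}$ for direct blocking.

Some condition like (3) is necessary. Suppose $0<\theta_4\le2\theta_2<2^{1/8}$, as for the tunable rule with $0<w\le0.3$. Then $\partial_iP\le\theta_2/2$, so $\mu(f_n)\le2\theta_2\,\mu(f_{n-1})$. At every fixed level, $\lim_{L\to\infty}\lambda_n\ge2/\theta_2>2^{15/8}$, and the method returns a wrong exponent.

**The even matrix.** We first show that, for large $\ell_n$ and all real vectors $y,v$,

$$\mathrm{Var}_L\big(y\cdot S^{(n-1)}-b\,v\cdot S^{(n)}\big)\ge c\,\ell_n^2\,(|y|^2+|v|^2). \tag{13}$$

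Choose at least $c\ell_n^2$ square patches of level-$n$ blocks. Their side and separation are fixed and large compared with the range of the interactions.

For iterated blocking, condition on everything outside the patches. They become independent. By finite energy, which is elementary below level 3, every pattern of the two levels allowed by the rule has conditional probability at least $c$.

Suppose a patch contributes the same value for all allowed patterns. Tie all its blocks at level $n-1$. Its level-$n$ spins are then arbitrary, and the coefficients of products at the center of the patch show that $v=0$. Varying level $n-1$ then gives $y=0$. There are finitely many surrounding block-spin patterns, so each patch has conditional variance at least $c(|y|^2+|v|^2)$. Summing proves (13).

For direct blocking, condition on $\sigma$ instead. With probability at least $1/2$, all $\Phi$ of both levels in a given patch are bounded by a fixed constant. Every pattern then has probability at least $c$, and the same argument applies.

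In particular, $A_n$ is invertible. Now apply Lemma 5 with $r=b^n$, grouping $b^2$ terms of level $n-1$ into one. The blocking randomness affects only overlapping terms. We obtain

$$\begin{aligned}A_n&=\ell_n^2\,\big(\Gamma_na_na_n^{\mathsf T}+O(1)\big),\\ B_n&=b\,\ell_n^2\,\big(\Gamma_na_na_{n-1}^{\mathsf T}+O(1)\big),\\ A_{n-1}&=b^2\ell_n^2\,\big(\Gamma_na_{n-1}a_{n-1}^{\mathsf T}+O(1)\big),\end{aligned} \tag{14}$$

where $\Gamma_n\asymp\ln\ell_n$. Comparing the last line with the first at level $n-1$ gives $|\Gamma_n-\Gamma_{n-1}|\le C$.

For a vector $y$, put
$$y'=T_ny/b,\qquad u=a_{n-1}\cdot y,\qquad u'=a_n\cdot y'.$$
By (1), $v=y'$ minimizes the variance in (13). The trial vector $v=(u/a_{n,1},0,\dots,0)$ cancels the term proportional to $\Gamma_n$, so the minimum is at most $C\ell_n^2|y|^2$. Hence (13) and the first row of $A_ny'=B_ny/b$ give

$$|y'|\le C|y|,\qquad|u'-u|\le C|y|/\Gamma_n. \tag{15}$$

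Let $Q_n(y)=\ell_n^{-2}y^{\mathsf T}A_ny$. Pythagoras' theorem and (13) give
$$Q_n(y')\le Q_{n-1}(y)-c|y|^2.$$
Remove the divergent part by setting
$$q_n(y)=Q_n(y)-(\Gamma_n-K)(a_n\cdot y)^2.$$
This form is bounded by (14), and is at least $c|y|^2$ on $a_n^\perp$ by (13). For a large fixed $K$, therefore, $q_n(y)\asymp|y|^2$.

Take $\ell_*$ so large that $\Gamma_n\ge K$. Since $u^2-u'^2\le2|u||u-u'|$, (15) yields

$$q_n(y')\le q_{n-1}(y)-c|y|^2+Cu^2+C|u||y|\le(1-c')\,q_{n-1}(y)+C'u^2. \tag{16}$$

This is an inequality of Lasota–Yorke type, and we finish with an invariant cone argument. Fix $K'$ large and then increase $\ell_*$. By (15) and (16), the condition $q_{n-1}(y)\le K'u^2$ implies
$$q_n(y')\le K'u'^2,\qquad u'=u\big(1+O(1/\Gamma_n)\big).$$
Inside these cones, $|y|\asymp|u|$. They contain a uniformly well-conditioned basis, formed by the first coordinate vector and small perturbations of it. It follows that
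$$\Big|\ln\big\|b^{-k}T_n\cdots T_{n-k+1}\big\|\Big|\le C+C\sum_{i=0}^{k-1}\frac1{\ln\ell_n+i}.$$
This proves (b).

For (d), put $t=T^*/b$ and number the levels from the start of the plateau. Pass to a subsequence along which every $a_j$ and $q_j$ converges. In the limit, $a_j^{\mathsf T}t=a_{j-1}^{\mathsf T}$ and (16) holds.

Thus $t^jy$ decays exponentially if $a_0\cdot y=0$. Otherwise it stays bounded and bounded away from zero. So the stable subspace of $t$ is the hyperplane $a_0^\perp$, and the one remaining eigenvalue is $\pm1$. Starting one level later identifies the same hyperplane with $a_1^\perp$. The first components of $a_0$ and $a_1$ have the same sign, and $a_1^{\mathsf T}t=a_0^{\mathsf T}$, so the eigenvalue is $+1$. This proves (d).

Finally, for direct blocking, $a_n\to a\neq0$. By (15), $T_n$ is bounded and $a^{\mathsf T}(T_n-b)\to0$. Hence $\det(T_n-b)\to0$, and an eigenvalue of $T_n$ tends to $b$.

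## 5. RG-flow of the PDF

In [1], the standardized magnetization PDFs of three consecutive levels were observed to fall on one curve. Dividing (11) by its norm cancels the factor $m_nb^{-15n/8}$ and gives
$$\left\|\frac{M^{(n)}}{\|M^{(n)}\|_2}-\frac M{\|M\|_2}\right\|_2\le\frac{2\|R_n\|_2}{\|M\|_2}\le C\ell_n^{-\delta}.$$
This is (c), and it completes the proofs of Theorems 1 and 2. ∎

The standardized distributions are therefore within Wasserstein distance $C\ell_n^{-\delta}$, however many steps are taken. The estimate is stronger than a collapse of histograms, since it compares the two magnetizations on the same configuration.

## 6. Conclusions

For the critical 2D Ising model, the agreement observed in [1] can be made asymptotically exact with a fixed finite list of interactions. The divergent parts of the covariances have rank one at every level, and their amplitudes cancel along the flow. In the even sector, blocking contracts all remaining directions relative to the thermal one.

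The results concern exact thermal averages at $\beta_c$. They do not address statistical errors or running times, and the constants, including $D_0$, are not evaluated. For iterated blocking, we have not proved that the individual matrices converge, or that the three even interactions of [1] suffice without the extra pair. For direct blocking with several interactions, the eigenvalue tending to $b$ is shown to be the largest only on a plateau.
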